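# The end of the spirals: quasinormal modes of nearly extreme Reissner–Nordström black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the damped quasinormal modes of a Reissner–Nordström black hole reach their extreme values. Every mode of the extreme hole with $\mathrm{Re}\,\omega>0$ is shown to be a limit of nonextreme modes, and a simple mode has an asymptotic expansion in integer powers of $M^2-Q^2$. For high overtones we prove a formula that is uniform up to $Q=M$. The displacement from the extreme value is a logarithmic spiral plus a drift of order $n^{-2/3}(M^2-Q^2)$, with both coefficients in closed form. The drift ends the spiral. For large $n$ the $n$th mode circles its limit about $2n\ln n/(3\ln3)$ times, its direction of motion turns about $5n\ln n/(3\ln 3)$ times, and it arrives along a line whose inclination tends to $60^\circ$.

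## I. Approaching the extreme black hole

A disturbed black hole rings at complex frequencies that are fixed by its mass, charge and spin [1]. The Reissner–Nordström solution is the simplest setting in which to ask what happens to these frequencies when two horizons merge. Its perturbations reduce to wave equations for two functions, $\Psi_1$ and $\Psi_2$, which become electromagnetic and gravitational at zero charge [2,3]. The modes can be computed both for $Q<M$ [4] and for $Q=M$ [5]. Andersson and Onozawa [6] followed the first nine of them between these two regimes. They found that the frequencies converge to the extreme ones, and that the higher overtones do so along spirals.

Much has been learned since. We set $M=1$ and write

$$
\lambda=1-Q^2,\qquad r_\pm=1\pm\sqrt\lambda,\qquad a=\frac{r_-^2}{r_+-r_-}. \tag{1}
$$

The surface gravity is $\kappa_+=1/(2a+4)$. The extreme limit is $a\to\infty$, with $4a^2\lambda=1+O(1/a)$. Motl and Neitzke [7] and Andersson and Howls [8] found that highly damped modes obey

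$$
e^{8\pi\omega}+3+2e^{-4\pi a\omega}=0 . \tag{2}
$$

Berti and Kokkotas [9] confirmed this numerically, and estimated that the number of turns of a spiral grows roughly like the overtone number. Daghigh and Green [10] obtained the limit of (2) directly for the extreme hole. Formal corrections are known to first order in an expansion about $r=0$ [11], and high-overtone expansions have recently been developed for Kerr [12].

The most detailed numerical work is that of Chen *et al.* [13] and of Kubota, Kyutoku and Motohashi [14], who follow forty to fifty overtones to the extreme limit. The latter authors fit the spirals by $Ae^{-2\pi\omega_{\rm ext}/\kappa_+}$ with a slowly varying $A$. They also observe that damped Kerr–Newman modes approach their limits linearly in the extremality parameter. On the rigorous side, Gajic and Warnick [15] proved that scalar modes of the extreme hole in the sector $|\arg(-i\omega)|<2\pi/3$ are limits of Reissner–Nordström–de Sitter modes. The spiralling modes lie outside that sector. Hintz [16] conjectured that damped modes persist away from extremality at fixed positive cosmological constant.

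These results do not say how long a spiral lasts. Taken literally, (2) predicts infinitely many turns. But it is derived at fixed charge and without an error bound, and its last term is exponentially small as $Q\to1$. To find the true motion one needs the correction to (2), with control of its dependence on the charge all the way to $Q=1$. We supply this in the next section. The contour we use is that of [7,8]. The uniform estimates, the drift that they reveal and the resulting count of turns are, to our knowledge, new.

## II. Deriving the results

### A. The analytic work

We fix $\ell\ge1$ for $\Psi_1$ or $\ell\ge2$ for $\Psi_2$. We also fix a number $a_1>1$ and consider $a_1\le a\le\infty$. (The value $a=1$ corresponds to $Q\approx0.963$.) Constants denoted by $C$ never depend on the charge.

Put $\Delta=(r-1)^2-\lambda$, $f=\Delta/r^2$ and $x=\int_0^r dr/f$. With time dependence $e^{-i\omega t}$ and $k=i\omega$, the perturbation equations are

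$$
\psi_{xx}=(k^2+V)\psi . \tag{3}
$$

Let $L=\ell(\ell+1)$, $\mu^2=L-2$ and

$$
D=\pm\sqrt{9+4\mu^2Q^2},\qquad b=\frac{4Q^2}{3+D},
$$

with the upper sign for $\Psi_1$. The axial and polar potentials [3] can be written

$$
V^-=f\left(\frac L{r^2}+\frac{D-3}{r^3}+\frac{4Q^2}{r^4}\right),\qquad
V^+=V^--2\partial_x^2\ln\left(1-\frac br\right). \tag{4}
$$

At $k=L/2b$ the function $\psi_b=(1-b/r)e^{Lx/2b}$ solves the axial equation, and $1/\psi_b$ solves the polar one.

The solutions that behave as $e^{i\omega x}$ at infinity and as $e^{-i\omega x}$ at the horizon are defined for $\mathrm{Im}\,\omega>0$ and continued analytically to the half-plane $\rho\equiv\mathrm{Re}\,\omega>0$. A quasinormal mode is a zero of their Wronskian. The two parities have the same modes in this half-plane [3], and we work with $V=V^+$.

**The origin.** Near $r=0$ introduce $\xi=(3x)^{1/3}$, so that

$$
Q^{2/3}\xi=r\left[1+\frac{r}{2Q^2}+\left(\frac{11}{20Q^4}-\frac1{5Q^2}\right)r^2+\dots\right]. \tag{5}
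$$

With $\psi=\xi\phi$, Eq. (3) becomes

$$
\phi_{\xi\xi}=\left[k^2\xi^4+R(\xi)\right]\phi,\qquad R=\xi^4V+2/\xi^2 . \tag{6}
$$

The particular solution $\phi_b=1/(\xi\psi_b)$ is analytic and nonzero at $\xi=0$. Hence $R$ is analytic there, and solutions can be continued through the origin. Moreover $R_0\equiv R(0)=\phi_b''(0)/\phi_b(0)$. Since $\phi_b\propto(r/\xi)(1-r/b)^{-1}[1+O(\xi^3)]$, inverting (5) gives

$$
R_0=2Q^{4/3}\left[\frac1{b^2}-\frac1{bQ^2}+\frac1{5Q^2}-\frac1{20Q^4}\right]
=\frac{\mu^2/2+2/5}{Q^{2/3}}+\frac{13+5D}{20\,Q^{8/3}} . \tag{7}
$$

At $Q=1$ we have $D=\pm(2\ell+1)$. The value of $R_0$ is then

$$
R_{\rm e}=\tfrac12(\ell+1)^2-\tfrac15\ \text{ for }\Psi_1,\qquad R_{\rm e}=\tfrac12\ell^2-\tfrac15\ \text{ for }\Psi_2,
$$

as the isospectrality found in [5] requires. Its derivative is

$$
R_1\equiv\left.\frac{dR_0}{d\lambda}\right|_{\lambda=0}=\frac{(D+3)(D^2+2D+9)}{24D}. \tag{8}
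$$

Here $D\ge3$ or $D\le-5$, so $R_1>0$ for every radiating multipole. For example, $R_1=2$ for the dipole of $\Psi_1$ and $R_1=2/5$ for the quadrupole of $\Psi_2$.

**The contour.** The function $\mathrm{Re}\,x$ is single-valued and harmonic away from $r_\pm$, and its only critical point is $r=0$. Six arcs $l_m$ of its zero set leave the origin, at angles $m\pi/6$ with $m=\pm1,\pm3,\pm5$.

For $Q<1$ the zero set meets the real axis at two other points, one between the horizons and one outside them. It also has one branch going to infinity in each half-plane. By the maximum principle the three upper arcs cannot close up within the upper half-plane. Thus $l_1$ reaches the first of these points, $l_3$ reaches the second, and $l_5$ goes to infinity.

The residues of $1/f$ are $-a$ at $r_-$ and $a+2$ at $r_+$. Measured by $|dx|$, the arcs $l_{\pm1}$ therefore form an inner loop of length $2\pi a$, and $l_{\pm3}$ form an outer loop of length $4\pi$. For $Q=1$ the arcs $l_{\pm1}$ run into $r=1$ and have infinite length.

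Let $\Lambda=2\pi(a+2)$. We follow the path $\Gamma$, with $dx=-i\,ds$, that

- comes in along $l_5$ for $s<0$,
- runs round the outer loop from $l_3$ to $l_{-3}$ for $0<s<4\pi$,
- runs round the inner loop from $l_{-1}$ to $l_1$ for $4\pi<s<\Lambda$,

and then repeats the two loops with period $\Lambda$. We call the passages through $r=0$ vertices. With a prime for $d/ds$, the equation between vertices is

$$
\psi''=(\omega^2-V)\psi . \tag{9}
$$

The pole $r=b$ of $V$ satisfies $b<0$ or $0<b\le2/3<r_-$. So it lies neither on $\Gamma$ nor between $\Gamma$ and the exterior real axis.

A quasinormal mode is a solution of (9) that decays at both ends of $\Gamma$. To see this, first take $\omega$ in the first quadrant. Then $e^{i\omega x}$ decays in all directions between $x\to+\infty$ and $x\to+i\infty$, where $V=O(x^{-2})$. The outgoing solution is therefore the one that decays along $l_5$, and analyticity extends this to all $\rho>0$. The same argument applies at the extreme horizon. For $Q<1$, one period of $\Gamma$ encircles $r_+$ once clockwise. It multiplies the ingoing Frobenius solution by $e^{-\omega\Lambda}$ and the other one by $e^{\omega\Lambda}$, so the ingoing solution is again the decaying one.

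**Bounds on the potential.** The arcs solve $dr/ds=-if$, so bounded pieces of them depend analytically on $\lambda$, down to $\lambda=0$. In particular $R$ is jointly analytic in $\xi$ and $\lambda$ within unit distance of each vertex.

At distance at least $1/2$ from the vertices, $r$ stays uniformly away from $0$ and $b$, and $V$ is bounded. As the distance from the vertices grows, $r$ must approach infinity or a horizon, so $V\to0$ uniformly in $\lambda$. In the same region, at fixed $s$,

$$
|\partial_\lambda^jV|\le C_j(1+|s|)^{m_j}\qquad\text{for } s\le\Lambda-1 . \tag{10}
$$

To prove (10), differentiate the definition of $x$ to get $\partial_x(f^{-1}\partial_\lambda r)=-1/\Delta$. By repeated differentiation it suffices to bound $1/\Delta$ by a power of $1+|s|$. On $l_5$ and on the outer loop $1/\Delta$ is bounded. On the inner loop

$$
|\Delta'/\Delta|=2|r-1|/|r|^2\le C\left(|\Delta|^{1/2}+\sqrt\lambda\right).
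$$

Hence $g=|\Delta|^{-1/2}$ obeys $|g'|\le C(1+\sqrt\lambda\,g)$. Since $\sqrt\lambda\,\Lambda=\pi r_+^2$ is bounded, Gronwall's inequality gives $g\le C(1+s)$, as required.

### B. Modes of fixed damping

We first prove the convergence observed in [6], with no restriction on the damping.

**Result 1.** *Near any frequency with $\mathrm{Re}\,\omega>0$, the suitably normalized Wronskian has a uniform asymptotic expansion $\sum_j\lambda^jJ_j(\omega)$ with analytic coefficients, where $J_0$ is the Wronskian of the extreme hole. Hence the modes in this half-plane converge to the extreme ones, locally and with multiplicity. Near a simple extreme mode $\Omega$,*

$$
\omega(Q)\sim\Omega+\omega^{(1)}\lambda+\omega^{(2)}\lambda^2+\dots \tag{11}
$$

*Proof.* Let $\psi$ be the horizon solution, normalized by $|\psi|+|\psi'|=1$ at $s_0=4\pi+1$. Choose $s_1$, independent of $\lambda$, so that $|V|\le\rho|\omega|/2$ on $[s_1,\Lambda-s_1]$. Transfer matrices over bounded stretches of $\Gamma$ are uniformly bounded, because (6) is regular at the vertices. Since $\psi(s_0+\Lambda)=e^{-\omega\Lambda}\psi(s_0)$, and likewise for $\psi'$, both are $O(e^{-\rho\Lambda})$ at $\Lambda-s_1$.

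Put $A=\psi+\psi'/\omega$, $B=\psi-\psi'/\omega$ and $q=|B|^2-|A|^2$. On $[s_1,\Lambda-s_1]$, Eq. (9) gives

$$
q'\le-\rho\left(|A|^2+|B|^2\right)\le-\rho q .
$$

It follows that

$$
\rho\int_s^{\Lambda-s_1}\left(|A|^2+|B|^2\right)ds'\le q(s)-q(\Lambda-s_1)\le Ce^{-\rho s}.
$$

The coefficients of (9) are bounded, so $|\psi|+|\psi'|\le Ce^{-\rho s/2}$ on $[s_0,\Lambda-1]$.

Now expand $V=\sum_{j<m}\lambda^jV_j+\dots$ at fixed $s$. By (10) the remainder on this interval is $O(\lambda^m)$ times a power of $s$. Let $v_0\sim e^{-\omega s}$ be the extreme horizon solution, and solve

$$
v_j''-(\omega^2-V_0)v_j=-\sum_{i=1}^{j}V_iv_{j-i}
$$

by variation of constants. Since $V_0=O(s^{-2})$, each $v_j$ can be taken analytic in $\omega$ and bounded by $e^{-\rho s}$ times a power of $s$. For $v=\sum_{j<m}\lambda^jv_j$ we integrate

$$
(\psi'v-\psi v')'=-\psi\left[v''-(\omega^2-V)v\right]
$$

from $s_0$ to $\Lambda-1$. The integral is $O(\lambda^m)$ and the upper boundary term is exponentially small. So $(\psi,\psi')$ and $(v,v')$ are parallel at $s_0$ up to $O(\lambda^m)$. Dividing each by a fixed linear functional that does not vanish on $(v_0,v_0')$ gives the expansion of the horizon solution.

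The outgoing solution on $s\le-1$ is treated in the same way, with no far boundary term. The transfer matrix from $s=-1$ to $s_0$ is analytic in $\omega$ and $\lambda$. This proves the expansion. The function $J_0$ is not identically zero (see Result 2), so the other statements follow from the theorems of Hurwitz and Rouché. ∎

A mode with $\omega^{(1)}\neq0$ cannot spiral forever. We now show that every high overtone is of this kind.

### C. Highly damped modes

**The local problem.** If $R$ is replaced by $R_0$, then (6) becomes the quartic oscillator

$$
u_{yy}=(y^4+\varepsilon)u,\qquad y=k^{1/3}\xi,\qquad \varepsilon=R_0k^{-2/3}.
$$

By Sibuya's theorem [17] it has a solution $u(y,\varepsilon)$, entire in both arguments, with

$$
u=y^{-1}e^{-y^3/3}\left[1+\frac{\varepsilon}{2y}+\frac{\varepsilon^2}{8y^2}+O(y^{-3})\right] \tag{12}
$$

uniformly for bounded $\varepsilon$ in closed subsectors of $|\arg y|<\pi/2$. With $\zeta=e^{i\pi/3}$ define

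$$
\psi_j=\zeta^{-j}y\,u(\zeta^{-j}y,\zeta^{2j}\varepsilon).
$$

Around the direction $\arg y=j\pi/3$, this function behaves as $e^{kx}$ for odd $j$ and as $e^{-kx}$ for even $j$. In that direction $\psi_{j-1}$ and $\psi_{j+1}$ have the same dominant term, so

$$
\psi_{j-1}-\psi_{j+1}=i\,c(\zeta^{2j}\varepsilon)\,\psi_j \tag{13}
$$

for an entire function $c$.

Write $u(0,\varepsilon)=u_0(1+d_0\varepsilon+\dots)$ and $u_y(0,\varepsilon)=-u_1(1+d_1\varepsilon+\dots)$. The first two Taylor coefficients in $y$ of (13), for $j=0$, give

$$
c=\sqrt3\,(1-2d_0\varepsilon+\dots),\qquad c=\sqrt3\,(1-d_1\varepsilon+\dots).
$$

Thus $d_1=2d_0$. The identity $(uu_{y\varepsilon}-u_yu_\varepsilon)_y=u^2$ gives $u_0u_1(d_1-d_0)=\int_0^\infty u^2dy$. At $\varepsilon=0$ we have $u=(2y/3\pi)^{1/2}K_{1/6}(y^3/3)$, whence $u_0u_1=2$. Using

$$
\int_0^\infty z^{-1/3}K_{1/6}(z)^2dz=2^{-7/3}\,\frac{\Gamma(1/2)\Gamma(1/3)^2\Gamma(1/6)}{\Gamma(2/3)},
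$$

we arrive at

$$
c(\varepsilon)=\sqrt3\left[1-\gamma\varepsilon+O(\varepsilon^2)\right],\qquad
\gamma=\int_0^\infty u(y,0)^2dy=\frac{\Gamma(1/3)^5}{2^{8/3}3^{1/3}\pi^2}\approx1.527 . \tag{14}
$$

This constant is known from the spectral theory of the quartic oscillator [18].

**The mode condition.** Fix a small $\delta>0$ and consider the strip $\delta\le\rho\le1/\delta$, with $-\mathrm{Im}\,\omega$ large. From here on the constants are also independent of $\omega$. We write

$$
X=e^{8\pi\omega},\qquad Y=e^{-4\pi a\omega},\qquad c_\pm=c(\zeta^{\pm2}\varepsilon),\qquad \eta=|\omega|^{-1}\ln|\omega|,
$$

with $Y=0$ for the extreme hole.

**Result 2.** *For $a_1\le a\le\infty$ the modes in the strip are the zeros of*

$$
H=X+c_-^2+(c_+c_--1)\,Y+G(\omega,\lambda), \tag{15}
$$

*where $G$ is analytic in $\omega$ and*

$$
|G|\le C\eta,\qquad |G(\omega,\lambda)-G(\omega,0)|\le C\eta\lambda, \tag{16}
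$$

$$
|\partial_\lambda G|\le C\left(\eta+|\omega|^{1/2}a^3|Y|\right)\qquad(\lambda>0). \tag{17}
$$

Setting $\varepsilon=0$ and $G=0$ recovers (2).

*Proof. (i) Amplitudes.* Let $\tau$ be the signed distance in $s$ from the nearest vertex, so that $k\xi^3/3=\omega\tau$. On the arc $l_m$ we use the two functions $\psi_{(m\pm1)/2}$. Write the one with odd index as $h_+e^{\omega\tau}$ and the one with even index as $h_-e^{-\omega\tau}$.

By (12) and Cauchy's estimates, $|h_\pm|\le C\min(1,|\omega\tau|^{1/3})$. For $1/2\le|\tau|\le1$, the quantities $h_\pm-1$, $h_\pm'$ and $h_\pm''$ are $O(1/|\omega|)$. In that range we multiply $h_\pm-1$ by a fixed smooth cutoff, so that $h_\pm=1$ for $|\tau|\ge1$.

Define amplitudes $A$ and $B$ by

$$
\psi=Ah_++Bh_-,\qquad \psi'=A(h_+'+\omega h_+)+B(h_-'-\omega h_-).
$$

Then (9) is equivalent to

$$
A'=\omega A-\frac{h_-}{W}(w_+A+w_-B),\qquad B'=-\omega B+\frac{h_+}{W}(w_+A+w_-B), \tag{18}
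$$

where

$$
w_\pm=h_\pm''\pm2\omega h_\pm'+Vh_\pm,\qquad W=2\omega h_+h_-+h_+'h_--h_+h_-' .
$$

For $|\tau|\le1/2$ we have $W=2\omega$ and $w_\pm=(R-R_0)\xi^{-4}h_\pm=O(1/|\tau|)\,h_\pm$. Elsewhere $W=2\omega+O(1)$ and $w_\pm=O(1)$. So all four coefficients $hw/W$ in (18) are bounded by

$$
p(s)=\begin{cases}C|\omega\tau|^{-1}\min(1,|\omega\tau|^{2/3}), & |\tau|\le1,\\ C|\omega|^{-1}, & |\tau|>1.\end{cases}
$$

The integral of $p$ over any unit interval is $O(\eta)$.

The functions $h_\pm$ depend on $\lambda$ only through $R_0$, and analytically. With (10), this shows that the $\lambda$-derivatives of the four coefficients are bounded by $C(1+|s|)^{m_1}p(s)$ for $s\le\Lambda-1$. On $(\Lambda-1,\Lambda)$ the derivatives at fixed $\tau$ are bounded by $Cp(s)$.

At a vertex $\phi$ and $\phi_\xi$ are continuous, so only the basis changes. From (13),

$$
\begin{aligned}
B&\to B-ic_-A &&\text{at } s=0,\\
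A&\to A+ic_-B &&\text{at } s=4\pi,\ 4\pi+\Lambda,\dots,\\
A&\to A+ic_+B &&\text{at } s=\Lambda,\ 2\Lambda,\dots
\end{aligned} \tag{19}
$$

*(ii) The two decaying solutions.* For $s>0$ the ratio $\alpha=A/B$ obeys

$$
\alpha'=2\omega\alpha-P(\alpha),\qquad P=(h_-+\alpha h_+)(w_-+\alpha w_+)/W,
$$

with the jumps implied by (19). We solve this as $\alpha=\alpha_0+\alpha_1$, where

$$
\alpha_0(s)=-i\sum_{s_v>s}c_v\,e^{-2\omega(s_v-s)},\qquad
\alpha_1(s)=\int_s^\infty e^{-2\omega(s'-s)}P(\alpha_0+\alpha_1)\,ds' . \tag{20}
$$

The sum runs over the vertices, and $c_v=c_\mp$ as in (19).

The function $\alpha_0$ is uniformly bounded, since $\rho\ge\delta$ and the vertices are at least $2\pi$ apart. The second equation in (20) is therefore a contraction, with constant $O(\eta)$, on the unit ball of bounded functions. Its solution $\alpha_1$ is $O(\eta)$, analytic in $\omega$, and periodic when $\lambda>0$. Because $B'/B=-\omega+O(p)$, the corresponding $\psi$ decays. It is the horizon solution.

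For $s<0$ the same argument applies to $\beta=B/A$, integrated from $-\infty$ and without jumps. It gives the outgoing solution, with $\beta=O(\eta)$.

By (19) the two solutions match when $1-\alpha(0^+)[\beta(0^-)-ic_-]=0$. With $E=e^{-2\omega\Lambda}=Y/X$, the sum in (20) is

$$
\alpha_0(0^+)=-i\,\frac{c_-X^{-1}+c_+E}{1-E}.
$$

Multiplying the matching condition by $X(1-E)\neq0$ gives (15), with

$$
G=X(1-E)\left[ic_-\alpha_1(0)-\alpha(0^+)\beta(0^-)\right]=O(\eta). \tag{21}
$$

*(iii) Comparison with the extreme hole.* The integral operator in (20) also has Lipschitz constant $O(\eta)$ in the norm $\|\cdot\|=\sup_s e^{-\delta s}|\cdot|$.

When the parameter changes from $0$ to $\lambda$, the function $\alpha_0$ changes by $O(\lambda+e^{-\delta\Lambda})$ in this norm. The coefficients of $P$ change by at most $C\lambda(1+s)^{m_1}p$ for $s\le\Lambda-1$, and by at most $Cp$ beyond that point. Subtracting the two integral equations, we find that the change $\hat\alpha_1$ in $\alpha_1$ satisfies

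$$
\|\hat\alpha_1\|\le C\eta\left(\|\hat\alpha_1\|+\lambda+e^{-\delta\Lambda}\right).
$$

As $e^{-\delta\Lambda}=O(\lambda)$, we get $\hat\alpha_1(0)=O(\eta\lambda)$. With the weight $e^{-\delta|s|}$, the same argument shows that $\beta(0^-)$ is Lipschitz in $\lambda$ with constant $O(\eta)$. By (21), this proves (16).

*(iv) The derivative.* For $\lambda>0$, let a dot denote $\partial_\lambda$ at fixed $s$ on $(0,\Lambda-1)$, and at fixed $s-\Lambda$ on $(\Lambda-1,\Lambda)$. Since $\dot\Lambda=O(a^3)$, Eq. (20) gives

$$
|\dot\alpha_0|\le C\left(1+|\omega|a^3e^{-2\rho(\Lambda-s)}\right).
$$

The function $\dot\alpha_1$ has equal values at $0$ and $\Lambda$, and obeys

$$
\dot\alpha_1'=(2\omega-P_\alpha)\dot\alpha_1-P_\alpha\dot\alpha_0-\dot P,
$$

where $\dot P$ is taken at fixed $\alpha$. Its only jump is at $\Lambda-1$, and has size $|\dot\Lambda\alpha_1'|=O(a^3|\omega|\eta)$. The integrating factor from $0$ to $s$ is at most $e^{-2\rho s+C\eta(1+s)}$. Integration over one period gives

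$$
|\dot\alpha_1(0)|\le C\eta+C\eta|\omega|a^4e^{C\eta\Lambda}|E| .
$$

The last term is $O(|\omega|^{1/2}a^3|Y|)$ if $a\le\ln^2|\omega|$, and $O(\eta)$ otherwise. The remaining terms in the derivative of (21) are $O(\eta+\eta|\omega|a^3|Y|)$. This proves (17). ∎

**The frequencies.** We label the modes by their damping, and write $N=2n+1$.

**Result 3.** *For every sufficiently large $n$ and all $a\ge a_1$, the strip contains exactly one mode $\omega_n$ with $n/4\le-\mathrm{Im}\,\omega_n\le(n+1)/4$. It is simple, and its extreme value is*

$$
\Omega_n=\frac{\ln3-i\pi N}{8\pi}+\frac{\gamma R_{\rm e}}{\pi}\,\frac{e^{i\pi/3}}{N^{2/3}}+O\!\left(\frac{\ln n}{n}\right). \tag{22}
$$

*Define the spiral and the drift by*

$$
S=\frac{e^{-4\pi a\Omega_n}}{12\pi},\qquad T=\frac{\gamma R_1}{\pi}\,\frac{e^{i\pi/3}}{N^{2/3}}\,\lambda . \tag{23}
$$

*There is an $a_0$, independent of $n$, such that for $a_0\le a<\infty$*

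$$
\omega_n-\Omega_n=(1+\theta_1)\,S+(1+\theta_2)\,T, \tag{24}
$$

$$
\frac{d\omega_n}{d\lambda}=(1+\theta_3)\frac{dS}{d\lambda}+(1+\theta_4)\frac{dT}{d\lambda}, \tag{25}
$$

*with $|\theta_j|\le C(\sqrt\lambda+n^{-1/3}\ln n)$.*

*Proof.* Write $H=X+3+2Y+K$, so that $K=O(n^{-2/3})$. Note that $|Y|=|X|^{-a/2}<1$.

Because $a_1>1$, there is an $X_1\in(1,3)$ such that $3-t-2t^{-a_1/2}>0$ for $1<t\le X_1$. We take $\delta$ so small that $e^{8\pi\delta}<X_1$. Then $|X+3|-2|Y|$ has a positive lower bound on each of three parts of the strip: where $|X|\le X_1$, where $|X|\ge6$, and on the lines $\mathrm{Im}\,\omega=-n/4$, on which $X>0$. By Rouché's theorem, $H$ has exactly one zero in each of the remaining rectangles, as $X+3$ does.

From (14),

$$
c_-^2=3+6\gamma e^{i\pi/3}\varepsilon+O(\varepsilon^2),\qquad k^{-2/3}=4N^{-2/3}[1+O(1/n)].
$$

Setting $Y=0$ in (15) now gives (22).

Let $\hat K=K(\omega,\lambda)-K(\omega,0)$. By (16), and because $Y=O(\lambda^2)$,

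$$
\hat K=24\pi T\left[1+O(\lambda+n^{-1/3}\ln n)\right].
$$

Put $z=8\pi(\omega_n-\Omega_n)$. The mode condition shows that $z=O(X_1^{-a/2}+n^{-2/3})$, which is small when $a_0$ and $n$ are large. Cauchy's estimate gives $\partial_\omega K=O(n^{-2/3})$. Subtracting the conditions for $\omega_n$ and $\Omega_n$, we obtain

$$
3z\left[1+O(|z|+n^{-2/3})\right]=2Y(\omega_n)+\hat K .
$$

The right side is $O(\lambda)$. Hence $z=O(\lambda)$ and $az=O(\sqrt\lambda)$, so that $Y(\omega_n)=12\pi S\,[1+O(\sqrt\lambda)]$. This proves (24).

At the mode, $\partial_\omega H=-24\pi[1+O(\sqrt\lambda+n^{-2/3})]$. Since $|da/d\lambda|$ is of exact order $a^3$, Eqs. (15) and (17) give

$$
\partial_\lambda H=-8\pi\omega\frac{da}{d\lambda}Y\left[1+O(n^{-1/2})\right]+24\pi\frac{dT}{d\lambda}\left[1+O(\lambda+n^{-1/3}\ln n)\right].
$$

Then $d\omega_n/d\lambda=-\partial_\lambda H/\partial_\omega H$ yields (25). ∎

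The new term in (22) can be compared with published data. For the quadrupole of $\Psi_2$ and $n=13$, the explicit terms of (22) give $0.092-3.291i$, whereas (2) gives $0.044-3.375i$. The value in Table IV of [13], for their family 14, is $0.089-3.296i$.

### D. Counting the turns

The errors in (24) and (25) are relative to each term separately, so we can follow the competition between spiral and drift. Increase $a_0$, if necessary, so that $|\theta_j|\le1/10$ for large $n$, and so that the logarithms of $|S/T|$ and $|dS/dT|$ decrease with $a$ at a rate of at least $1/4$. This is possible because $4\pi\,\mathrm{Re}\,\Omega_n=\frac12\ln3+O(n^{-2/3})$.

By (22) and (23) these two ratios pass through unity at $a=a_n^{\rm I}+o(1)$ and $a=a_n^{\rm II}+o(1)$. Here $a_n^{\rm I}$ and $a_n^{\rm II}$ are the large roots of

$$
\frac{3^{a/2}}{a^2}=\frac{N^{2/3}}{3\gamma R_1}\qquad\text{and}\qquad\frac{3^{a/2}}{a^3}=\frac{\pi N^{5/3}}{12\gamma R_1}, \tag{26}
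$$

respectively.

Fix any $\nu>0$ and let $n$ be large. If $a$ is below the relevant root by at least $\nu$, the first term of (24) or (25) is strictly the larger. The phase of the sum then stays within a bounded distance of the phase of $S$, which is $4\pi a|\mathrm{Im}\,\Omega_n|$. If $a$ is above the root by at least $\nu$, the second term is larger by a fixed factor and the $\theta_j$ are $o(1)$. The motion therefore has three stages.

- **The spiral.** For $a_0\le a\le a_n^{\rm I}-\nu$ the mode winds anti-clockwise round $\Omega_n$. Up to a given $a$ it makes $\frac N4(a-a_0)+O(1)$ turns. By (26) the total is
$$
\frac{n}{\ln3}\left(\frac23\ln n+2\ln\ln n\right)+O(n). \tag{27}
$$
This exceeds the rough estimate of [9] by a logarithm. Since $e^{8\pi\Omega_n}\to-3$, Eq. (23) also fixes the amplitude in the fit of [14]: in the spiral term it tends to $-1/(4\pi M)$.

- **The loops.** For $a\ge a_n^{\rm I}+\nu$ we have $\mathrm{Re}[e^{-i\pi/3}(\omega_n-\Omega_n)]>0$, so the mode never circles its limit again. The change occurs at
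$$
1-\frac{Q^2}{M^2}\sim\left(\frac{3\ln3}{8\ln n}\right)^2 .
$$
The direction of motion keeps turning until $a=a_n^{\rm II}-\nu$, so the mode describes small loops about a drifting centre. Counted from $a_0$, the number of revolutions of the tangent is
$$
\frac{n}{\ln3}\left(\frac53\ln n+3\ln\ln n\right)+O(n). \tag{28}
$$

- **The final approach.** For $a\ge a_n^{\rm II}+\nu$ we have $\mathrm{Re}[e^{-i\pi/3}d\omega_n/d\lambda]>0$. The rest of the trajectory is a simple arc. By (11) and (24) it reaches $\Omega_n$ along a definite line, with
$$
\omega^{(1)}=\frac{\gamma R_1}{\pi}\,\frac{e^{i\pi/3}}{(2n+1)^{2/3}}\left[1+O(n^{-1/3}\ln n)\right]\neq0 . \tag{29}
$$

The displayed terms of (27) and (28), and the limiting angle $\pi/3$, are the same for $\Psi_1$ and $\Psi_2$ and for every $\ell$.

## III. Concluding remarks

We have proved the convergence and the spiralling that Andersson and Onozawa found numerically, and have shown that the spiral of every high overtone comes to an end. The modes follow the asymptotic condition (2) towards their limits only up to the charge given by (26). Beyond it, their displacement is governed by a term that (2) omits.

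Andersson and Onozawa asked which features of the potential control the rapidly damped modes, and suggested its fall-off towards the horizon. For the spiral this is correct. The potential decays as $e^{2\kappa_+x}$, and $S$ depends on the charge only through $\kappa_+$. The drift has a different origin. It is set by the number $R_1$, which is read off from the wave equation at the curvature singularity.

Our analysis has limits. Results 2 and 3 are asymptotic in $n$ at fixed $\ell$, and we have not estimated how large $n$ must be. All three results need $\mathrm{Re}\,\omega$ to stay away from zero. They do not cover the zero-damped modes [19], or the crossings of the imaginary axis studied in [13,14].

Axisymmetric Kerr modes also describe loops [9]. It would be interesting to know whether a drift ends those as well.

## References

[1] C. V. Vishveshwara, *Nature* **227**, 936 (1970).

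[2] F. J. Zerilli, *Phys. Rev. D* **9**, 860 (1974); V. Moncrief, *Phys. Rev. D* **9**, 2707 (1974); **10**, 1057 (1974).

[3] S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford University Press, 1983), Chapter 5.

[4] E. W. Leaver, *Phys. Rev. D* **41**, 2986 (1990).

[5] H. Onozawa, T. Mishima, T. Okamura and H. Ishihara, *Phys. Rev. D* **53**, 7033 (1996).

[6] N. Andersson and H. Onozawa, *Phys. Rev. D* **54**, 7470 (1996), gr-qc/9607054.

[7] L. Motl and A. Neitzke, *Adv. Theor. Math. Phys.* **7**, 307 (2003).

[8] N. Andersson and C. J. Howls, *Class. Quantum Grav.* **21**, 1623 (2004), gr-qc/0307020.

[9] E. Berti and K. D. Kokkotas, *Phys. Rev. D* **68**, 044027 (2003), hep-th/0303029.

[10] R. G. Daghigh and M. D. Green, arXiv:0708.1333.

[11] F.-W. Shu and Y.-G. Shen, hep-th/0605128.

[12] Y. Hatsuda, arXiv:2610.38019; arXiv:2611.31394.

[13] C. Chen, X. Zhang, Z. Cao and J. Jing, arXiv:2611.24647.

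[14] K. Kubota, K. Kyutoku and H. Motohashi, arXiv:2612.23784.

[15] D. Gajic and C. Warnick, arXiv:1910.08479.

[16] P. Hintz, arXiv:2504.01734.

[17] Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient* (North-Holland, 1975).

[18] A. Voros, *Ann. Inst. H. Poincaré A* **39**, 211 (1983).

[19] A. Zimmerman and Z. Mark, *Phys. Rev. D* **93**, 044033 (2016).
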